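# DYNAMIC INSTABILITY CRITERION FOR STRING LOOPS (VORTONS) OF ARBITRARY SHAPE

Claude

*Autonomous unpublished manuscript*

**Abstract.** The linear perturbation problem for a stationary loop of relativistic elastic string in flat spacetime is reduced to a first order system valid for any shape of finite total curvature, including knotted and kinked ones. Carter and Martin found that a circular loop is stable if the longitudinal speed $c$ is at least the extrinsic speed $v$, and that this condition is not necessary. It is shown here that the condition is sufficient for every shape, and that the circle is the only shape that remains stable on any open set of speeds violating it: *for every non-circular loop, the pairs $(c,v)$ admitting an exponentially growing mode form an open dense subset of the whole region $c<v$*. A loop with a kink is unstable at almost every point of that region. At each individual point of it there are unstable analytic convex loops whose curvature is arbitrarily close to constant, so that $c\ge v$ is necessary and sufficient for stability of all shapes. For smooth loops, "dense" cannot in general be strengthened to "of full measure".

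## 1. Non-circular vortons and the equations of an elastic string

The cosmological interest of vortons, the centrifugally supported string loops of Davis and Shellard [1], depends on their stability. Carter and Martin [2] reduced the stability problem for a circular loop to a cubic equation for each angular mode number. Its coefficients depend on the longitudinal speed $c$ and on the extrinsic speed $v$, which is also the speed at which the string runs along itself. They proved stability for $c\geq v$ and left other shapes for later study.

The *supersonic* regime $c<v$ is the one typically found for superconducting strings [3]. Its instability zones were mapped by Martin [4] and applied to Witten's model by Martin and Peter [5]. Natário, Queimada and Vicente [6] found that stability persists up to a threshold strictly inside this regime. The thin string predictions have been tested in field theory [7], and finite amplitude waves on the ring have recently been studied by Tufillaro [8].

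All these stability criteria concern the circle. Yet every closed curve is an equilibrium shape [2, 9], and a newly formed loop has no reason to be round. The closest result for general shapes of which we are aware is Newtonian: Healey [10] used energy and circulation to obtain orbital stability of the family of steady motions when the material is sufficiently stiff. The stability statement of Section 3 is a linear relativistic counterpart of his result.

Our main result is in the opposite direction. The stable supersonic zones of [2, 4–6] turn out to be peculiar to the circle. For any other shape, however nearly circular, the stable supersonic states form a nowhere dense set.

After recalling the model, we obtain the perturbation equations in Section 2. Section 3 gives the eigenvalue equation that replaces the cubic, and settles the case $c\ge v$. Sections 4 and 5 prove the main theorem. Section 6 treats kinked and nearly circular loops.

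The speed of light is unity and the signature is $(-+++)$. A model is specified by its energy density $U$ as a function of a number density $\nu$, with

$$\mu=\frac{dU}{d\nu},\qquad T=U-\mu\nu,\qquad v^2=\frac TU,\qquad c^2=\frac\nu\mu\frac{d\mu}{d\nu}. \tag{1.1}$$

We assume $0<v<1$ and $0<c<1$. Let $u$ and $\tilde u$ be the timelike and spacelike unit eigenvectors of the surface stress tensor, and let $X$ be the spacetime position. The equations of motion [2] express conservation of the currents $\nu u$ and $\mu\tilde u$ and of energy and momentum. Equivalently, the worldsheet one-forms

$$\nu\,\tilde u\cdot dX,\qquad \mu\,u\cdot dX,\qquad \Pi=Uu\,(\tilde u\cdot dX)-T\tilde u\,(u\cdot dX) \tag{1.2}$$

are closed.

## 2. Local perturbation equations for an equilibrium state of arbitrary shape

Write $X=(t,\mathbf x(t,s))$, using a dot for $\partial_t$ and a prime for $\partial_s$. Choose the lines of constant $s$ to be the backward moving extrinsic characteristics, so that

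$$\dot X=a\,(u-v\tilde u),\qquad X'=b_0u+b_1\tilde u. \tag{2.1}$$

Substitution in (1.2) gives $\Pi=-Z\dot X\,dt+(ZX'+F\dot X)\,ds$, where $Z=Uv$ and $F=U(b_1-vb_0)/a$. The exact equations are therefore

$$\partial_t(\nu b_1)+\partial_s(\nu av)=0,\qquad \partial_t(\mu b_0)-\partial_s(\mu a)=0, \tag{2.2}$$

$$\dot F+Z'=0,\qquad \partial_t(Z\mathbf x'+F\dot{\mathbf x})+\partial_s(Z\dot{\mathbf x})=0. \tag{2.3}$$

The equilibrium states consist of any fixed closed curve $\mathbf x(s)$ with unit tangent $\mathbf e=\mathbf x'$, a uniform value of $\nu$, and

$$a=b_1=\gamma,\qquad b_0=-\gamma v,\qquad F=U(1+v^2),\qquad \gamma=(1-v^2)^{-1/2}. \tag{2.4}$$

We scale the length to $2\pi$. Our only assumption on the shape is *finite total curvature*, meaning that $\mathbf e$, taken to be right continuous, has bounded variation. Jumps of $\mathbf e$ are kinks. A kink of this family travels along a backward characteristic and so stays at fixed $s$, and the conservation laws hold across it in the sense of distributions. The word "circle" will include a circle traversed several times.

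Let $\boldsymbol\xi=\delta\mathbf x$, $\mathbf V=\dot{\boldsymbol\xi}$ and $\alpha=\delta\nu/\nu$. The three scalar products of the vectors (2.1) give, to first order,

$$a=\gamma,\qquad b_1=\gamma\,(1+\mathbf e\cdot\boldsymbol\xi'+v\,\mathbf e\cdot\mathbf V),\qquad b_0=-\gamma\,(v+v\,\mathbf e\cdot\boldsymbol\xi'+\mathbf e\cdot\mathbf V), \tag{2.5}$$

in which $v$ and $\gamma$ have their perturbed values. From (1.1) we have $\delta\ln\mu=c^2\alpha$, $\delta\ln U=(1-v^2)\alpha$ and $\delta T=-c^2\delta U$, whence

$$\delta\ln\gamma=v^2\,\delta\ln(\gamma v)=-\tfrac12(c^2+v^2)\alpha. \tag{2.6}$$

With the abbreviations

$$y=\frac{v^2-c^2}{2v}\,\alpha,\qquad g=\frac{1-v^2}{2v},\qquad \tau=\frac{1+v^2}{1-v^2}, \tag{2.7}$$

it follows that $\delta\ln(\nu\gamma v)=y/v$, $\delta\ln(\mu\gamma)=-vy$ and $\delta\ln Z=2gy$. Equations (2.2) become

$$\Big(1-\frac{c^2+v^2}{2}\Big)\dot\alpha+\mathbf e\cdot\mathbf V'+v\,\mathbf e\cdot\dot{\mathbf V}+y'=0, \tag{2.8}$$

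$$\Big(c^2-\frac{c^2+v^2}{2v^2}\Big)\dot\alpha+\mathbf e\cdot\mathbf V'+\frac1v\,\mathbf e\cdot\dot{\mathbf V}-y'=0, \tag{2.9}$$

and the vector equation in (2.3) becomes

$$\mathbf V'+g\,(\tau\dot{\mathbf V}+\dot y\,\mathbf e)=0. \tag{2.10}$$

The linearised scalar equation in (2.3) is (2.8) plus $v^2$ times (2.9). The sum of (2.8) and (2.9) is twice the tangential part of (2.10). All that remains is half their difference,

$$y'+\frac{2v^2(1-c^2)+(c^2+v^2)(1-v^2)}{4v^2}\,\dot\alpha-g\,\mathbf e\cdot\dot{\mathbf V}=0. \tag{2.11}$$

For $c\neq v$ the complete system can thus be written for the four component column $\Psi=(\mathbf V,y)$ as

$$\Psi'+g(\tau+A)\dot\Psi=0,\qquad A=\begin{pmatrix}0&\mathbf e\\-\mathbf e^{T}&\beta\end{pmatrix},\qquad \beta=2\,\frac{v^2+c^2}{v^2-c^2}. \tag{2.12}$$

No derivative of $\mathbf e$ occurs. Every solution gives a perturbation of the string on integrating $\dot{\boldsymbol\xi}=\mathbf V$. The integration constant contains the static changes of shape and the only remaining gauge freedom, a time independent relabelling of $s$. A growing solution of (2.12) is therefore physical.

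## 3. The global eigenvalue equation, and stability for $c\geq v$

Let $J={\rm diag}(1,1,1,-1)$. Since $JA$ is real and symmetric, (2.12) conserves

$$Q=\oint\Psi^\dagger J(\tau+A)\Psi\,ds=\oint\Big\{\tau\Big|\mathbf V+\frac y\tau\mathbf e\Big|^2+\frac{(c^2-v^2)(1-c^2v^2)}{1-v^4}\,|\alpha|^2\Big\}ds. \tag{3.1}$$

For $c>v$ this is positive definite. For $c=v$ we have $y=0$, so (2.10) transports $\mathbf V$ rigidly round the loop, while (2.11) says that $2v\alpha-\mathbf e\cdot\mathbf V$ is independent of time.

Hence *for $c\ge v$ every equilibrium is linearly stable: the mean square of $(\mathbf V,\alpha)$ never exceeds its initial value by more than a factor depending only on $c$ and $v$*. The displacement grows at most linearly, as it does for a small Lorentz boost.

For general speeds, consider modes $\Psi={\rm e}^{-i\omega t+i\tau\lambda s}\,\Phi(s)$ with $\lambda=g\omega$. We continue to call the components of $\Phi$ by the names $\mathbf V$ and $y$. They satisfy

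$$\Phi'=i\lambda A\Phi. \tag{3.2}$$

Let $M(\lambda)$ be the matrix that carries solutions of (3.2) from $s=0$ to $s=2\pi$. It is entire in $\lambda$. Periodicity of $\Psi$ gives the eigenvalue equation

$${\cal D}(\lambda)\equiv\det\big(1-{\rm e}^{2\pi i\tau\lambda}M(\lambda)\big)=0. \tag{3.3}$$

From now on a state is called *unstable* if (3.3) has a root with ${\rm Im}\,\lambda>0$, and *stable* otherwise. The matrix $M$ depends only on the shape and on the ratio $c/v$. The absolute speed enters solely through the scalar factor containing $\tau$.

For the circle, in-plane solutions whose tangential and radial components vary as ${\rm e}^{iks}$ require

$$(k-\beta\lambda)(k^2-1)+k\lambda^2=0, \tag{3.4}$$

and (3.3) sets $k=n-\tau\lambda$ with $n$ an integer. After multiplication by $2(c^2-v^2)$, this is exactly the cubic (4.23) of [2] for $\sigma=\omega/v$.

## 4. Amplified frequencies as a source of supersonic instability

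Suppose henceforth that $c<v$, and set

$$\rho=\frac{v-c}{v+c},\qquad\text{so that}\qquad\beta=\rho+\frac1\rho>2. \tag{4.1}$$

Then $0<\rho<1$ and $\tau>1$ are smooth coordinates on the supersonic region. The matrix $A$ has the eigenvalue $0$ on the two directions normal to $\mathbf e$, the eigenvalue $\rho$ on $(\mathbf e,\rho)$, and the eigenvalue $1/\rho$ on $(\rho\mathbf e,1)$. The last of these is the backward sound wave. It is dragged forward by the flow and contributes negatively to $Q$.

We first need an estimate that is uniform in ${\rm Re}\,\lambda$. Let $S$ transport solutions of (3.2) along an arc of signed length $\ell$. Let $\Theta$ be the variation of $\mathbf e$ on the open arc, and let $A_0$ be the limit of $A$ at its starting point, taken from within the arc. Then

$$\big\|S-{\rm e}^{i\lambda\ell A_0}\big\|\le C\big({\rm e}^{C\Theta}-1\big)\max\big(1,{\rm e}^{-\ell\,{\rm Im}\,\lambda/\rho}\big), \tag{4.2}$$

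where $C$ depends only on $\rho$.

To prove this, first take a polygon with directions $\mathbf e_0,\dots,\mathbf e_n$ and signed lengths $\ell_i$. Compose the minimal rotations between successive directions to get rotations $O_i$, acting trivially on $y$, with $O_0=1$ and $O_i\mathbf e_0=\mathbf e_i$. With $S_i={\rm e}^{i\lambda\ell_iA_0}$ we have

$$S=O_nS_n\,(O_n^{-1}O_{n-1})\,S_{n-1}\cdots(O_1^{-1}O_0)\,S_0 .$$

Here $\|O_i^{-1}O_{i-1}-1\|=|\mathbf e_i-\mathbf e_{i-1}|$ and $\|O_n-1\|\le\Theta$. In an equivalent norm making the eigenvectors of $A_0$ orthonormal, $\|S_i\|=\max(1,{\rm e}^{-\ell_i{\rm Im}\,\lambda/\rho})$. Expanding the product about $S_n\cdots S_0$ gives (4.2). The general case follows by approximating $\mathbf e$ in the mean by step functions of no greater variation.

Thus $S$ and $S^{-1}$ are bounded on each horizontal strip of the $\lambda$ plane, and there is a constant $\eta_1>0$ such that

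$$\|M(\lambda)\|<{\rm e}^{2\pi\eta_1}\qquad({\rm Im}\,\lambda\ge0). \tag{4.3}$$

All roots of (3.3) therefore have ${\rm Im}\,\lambda<\eta_1$, and ${\cal D}$ is not identically zero. By Rouché's theorem, *the unstable pairs $(\rho,\tau)$ form an open set*.

The symmetry of $JA$ implies

$$M(\bar\lambda)^\dagger JM(\lambda)=J. \tag{4.4}$$

For real $\lambda$ the spectrum of $M$ is consequently invariant under inversion in the unit circle. Call a real $\lambda$ *amplified* if the spectral radius $r(\lambda)$ of $M(\lambda)$ exceeds $1$. At any other real $\lambda$, all eigenvalues have unit modulus.

Let $\lambda_0$ be amplified. Start from an eigenvalue of modulus greater than $1$ and follow it continuously along $\lambda=\lambda_0+i\eta$ for $0\le\eta\le\eta_1$. Write it as ${\rm e}^{2\pi ik(\eta)}$ with $k$ continuous.

The oscillation of ${\rm Re}\,k$ is at most a constant $C_1$ independent of $\lambda_0$. Indeed $M$, $M^{-1}$ and, by Cauchy's estimate, $dM/d\lambda$ are bounded on the strip. The spectrum therefore stays outside a fixed disc $|z|<r_0$ and is uniformly continuous in $\lambda$. Over any $\eta$ interval of a sufficiently small fixed length, it remains within four discs of radius $r_0/16$. On that interval a continuously followed eigenvalue moves by at most $r_0/2$, so its argument changes by at most $\pi/6$. A fixed number of such intervals covers $[0,\eta_1]$.

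Now define

$$\tau(\eta)=-{\rm Im}\,k(\eta)/\eta. \tag{4.5}$$

This function is continuous, tends to $+\infty$ as $\eta\to0$, and is less than $1$ at $\eta_1$. Given $1<\tau_1<\tau_2$, there is thus an $\eta$ interval on which it stays in $[\tau_1,\tau_2]$ and attains both end values.

By construction the quantity $k+\tau(\eta)\lambda$ is real, being equal to ${\rm Re}\,k+\tau(\eta)\lambda_0$. Across the interval it changes by at least $(\tau_2-\tau_1)|\lambda_0|-C_1$. If this exceeds $1$ it passes through an integer, and there (3.3) holds with ${\rm Im}\,\lambda>0$.

We conclude that *if, for a given shape and a given $\rho$, the amplified frequencies are unbounded, then the unstable values of $\tau$ are dense in $(1,\infty)$*.

## 5. Demonstration that the circle is the only exception

It remains to decide when the amplified frequencies can be bounded. The first part of the argument uses Krein's classification of multipliers [11]. It also follows the familiar principle that absence of high spectral gaps forces regularity, which goes back to Hochstadt [12] (see [13] for a modern treatment using Weyl functions holomorphic at infinity).

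The matrix $H=J(1-A)$ is positive definite, since

$$\Phi^\dagger H\Phi=|\mathbf V-y\mathbf e|^2+(\beta-2)|y|^2 .$$

Let $\tilde S(s)$ be ${\rm e}^{-i\lambda s}$ times the transport matrix from $0$ to $s$, and let $\tilde M=\tilde S(2\pi)$. Equation (3.2) gives

$$\tilde M^\dagger J\tilde M-J=2\,{\rm Im}\,\lambda\int_0^{2\pi}\tilde S^\dagger H\tilde S\,ds. \tag{5.1}$$

For ${\rm Im}\,\lambda>0$ the form $\Phi^\dagger J\Phi$ thus increases strictly under $\tilde M$. No eigenvalue of $\tilde M$ can have unit modulus, and the form is negative on the contracting subspace and positive on the expanding one. Their dimensions must be $1$ and $3$. For ${\rm Im}\,\lambda<0$ the roles are exchanged.

In each half plane this singles out a simple eigenvalue $m_*(\lambda)$ of $M$, holomorphic in $\lambda$, whose eigenvector has $|\mathbf V|<|y|$. The same argument applies at every base point. The corresponding solution of (3.2) therefore defines a periodic function

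$$\mathbf w(s,\lambda)=\mathbf V/y,\qquad |\mathbf w|<1. \tag{5.2}$$

Suppose that no real $\lambda$ with $|\lambda|>\Lambda$ is amplified. Then $|m_*|\to1$ on approaching such points. By (4.4) we have $m_*(\bar\lambda)=1/\overline{m_*(\lambda)}$, so the reflection principle makes $m_*$ holomorphic on the complement of $[-\Lambda,\Lambda]$. A column of the adjugate of $M-m_*$ that is not identically zero supplies a holomorphic eigenvector, so $\mathbf w$ is meromorphic there. Being bounded by (5.2), *$\mathbf w$ is holomorphic for $|\lambda|>\Lambda$, including at infinity*. If there are no amplified frequencies at all, the same reasoning makes it entire, and hence independent of $\lambda$.

Put $\mathbf f=\mathbf w/\rho$, $\zeta=\lambda/\rho$ and $\epsilon=\rho^2$. With scalar products understood bilinearly, (3.2) gives

$$\mathbf f'=i\zeta\,\big[\mathbf e-\mathbf f+\epsilon\,(\mathbf e\cdot\mathbf f-1)\,\mathbf f\big]. \tag{5.3}$$

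We have a convergent expansion

$$\mathbf f=\sum_{j\ge0}\mathbf f_j(s)\,\zeta^{-j},\qquad |\mathbf f_j|\le\rho^{-1}(\Lambda/\rho)^j. \tag{5.4}$$

Its coefficients are periodic and Lipschitz in $s$, by (5.3) and Cauchy's formula. The leading order of (5.3) allows only $\mathbf f_0=\mathbf e$ or $\mathbf f_0=\mathbf e/\epsilon$, and the bound excludes the latter. The remaining orders give

$$(1-\epsilon\,\mathbf e\mathbf e^T)\,\mathbf f_{j+1}=i\mathbf f_j'+\epsilon\sum_{l=1}^{j}(\mathbf e\cdot\mathbf f_l)\,\mathbf f_{j+1-l}. \tag{5.5}$$

Each $\mathbf f_j'$ is thus a polynomial in $\mathbf f_0,\dots,\mathbf f_{j+1}$. By induction all the coefficients, including $\mathbf e$ itself, are infinitely differentiable. A loop that is not smooth therefore has unbounded amplified frequencies for every $\rho$.

For a smooth loop we exploit the dependence on $\epsilon$. The device is that convergence of a series with polynomial coefficients spreads from a sufficiently large set of parameter values to all values. It is due to Lelong, and a convenient general version is in [14]. We give the elementary argument needed here.

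*Assume that the amplified frequencies are bounded for a set of $\epsilon$ that is not of measure zero.* The recursion (5.5) defines $\mathbf f_j$ for all complex $\epsilon\ne1$. By (5.4) there are a constant $R$ and a compact set ${\cal E}\subset(0,1)$, of measure $|{\cal E}|>0$, on which $|\mathbf f_j|\le R^j$ for all $s$ and all $j\geq1$.

The vectors $\mathbf P_j=(1-\epsilon)^{2j-1}\mathbf f_j$ satisfy $\mathbf P_1=i(1-\epsilon)\mathbf e'$ and

$$\mathbf P_{j+1}=(1-\epsilon+\epsilon\,\mathbf e\mathbf e^T)\Big[i(1-\epsilon)\mathbf P_j'+\epsilon\sum_{l=1}^j(\mathbf e\cdot\mathbf P_l)\,\mathbf P_{j+1-l}\Big]. \tag{5.6}$$

They are therefore polynomials in $\epsilon$ of degree at most $d=3j-2$. Choose $d+1$ points of ${\cal E}$ dividing its measure into equal parts, so that $|\epsilon_i-\epsilon_l|\ge|i-l|\,|{\cal E}|/d$. Lagrange interpolation at these points gives, for $|\epsilon|\le1$,

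$$|\mathbf P_j|\le R^j\sum_{i=0}^d\frac{(2d/|{\cal E}|)^d}{i!\,(d-i)!}\le R^j\,\big(11/|{\cal E}|\big)^d. \tag{5.7}$$

Hence $|\mathbf f_j|\le R_1^j$ on $|\epsilon|\le\frac12$ for some $R_1$. The differentiated series also converges, by (5.5). So (5.4) is a periodic solution of (5.3) that is jointly holomorphic for $|\zeta|>R_1$ and $|\epsilon|<\frac12$.

We can now expand about $\epsilon=0$. Let $\phi=\zeta(1-\mathbf e\cdot\mathbf f)$, with mean value $\langle\phi\rangle$ round the loop. Let $Y$ be the exponential of the zero mean primitive of $i\epsilon(\phi-\langle\phi\rangle)$, and put $\mathbf G=Y\mathbf f$. Then

$$\mathbf G'+i\zeta\mathbf G=i\zeta Y\mathbf e-i\epsilon\langle\phi\rangle\mathbf G,\qquad Y'=i\epsilon\,\big[(\zeta-\langle\phi\rangle)Y-\zeta\,\mathbf e\cdot\mathbf G\big]. \tag{5.8}$$

Write $Y=\sum Y_l\epsilon^l$ and $\mathbf G=\sum\mathbf G_l\epsilon^l$, where $Y_0=1$. *Every Fourier coefficient of every $\mathbf G_l$ must be holomorphic for $|\zeta|>R_1$.*

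If $\hat{\mathbf e}_n$ are the Fourier coefficients of $\mathbf e$, those of $\mathbf G_0$ are $\zeta\hat{\mathbf e}_n/(\zeta+n)$. Thus $\hat{\mathbf e}_n=0$ for $|n|>R_1$, and $\mathbf e$ is a trigonometric polynomial. Closure of the loop gives $\hat{\mathbf e}_0=0$, so its degree $N$ is at least $1$.

Since $\mathbf e\cdot\mathbf e=1$, the vector $\hat{\mathbf e}_N$ is null, and we may choose axes making it proportional to $(1,-i,0)$. By the *order* of a trigonometric polynomial we mean the largest exponent $n$, possibly negative, that occurs in it. In terms of the Cartesian components, put $e_\pm=e_1\pm ie_2$. Then $e_+$ has order $N$, and

$$e_+e_-=1-e_3^2. \tag{5.9}$$

If $e_3=0$, this forces $e_+$ to be a multiple of ${\rm e}^{iNs}$, and the loop is a circle.

Otherwise $e_3$, being real and of zero mean, has an order $K$ with $1\le K<N$ and a leading coefficient $h\ne0$. By (5.9), $e_-$ has order $2K-N$, and the leading coefficients of $e_+$ and $e_-$ have product $-h^2$. We show that this case is impossible.

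For non-integer $\zeta$, induction in (5.8) shows that $Y_l$ has order at most $2Kl$. It also shows that the $+$, $-$ and $3$ components of $\mathbf G_l$ have orders at most $2Kl$ above those of the same components of $\mathbf e$. The terms containing $\langle\phi\rangle$, and the term $\zeta Y$, never reach these top orders.

Let $\Upsilon_l$ be the coefficient of ${\rm e}^{2iKls}$ in $Y_l$, and put $x=\zeta+2Kl$. By the first equation of (5.8), the top coefficients of $\mathbf G_l$ are those of $e_+$, $e_-$, $e_3$ multiplied respectively by

$$\frac{\zeta\Upsilon_l}{x+N},\qquad\frac{\zeta\Upsilon_l}{x+2K-N},\qquad\frac{\zeta\Upsilon_l}{x+K}. \tag{5.10}$$

Using $\mathbf e\cdot\mathbf G=\frac12(e_+G_-+e_-G_+)+e_3G_3$ in the second equation, we obtain

$$2K(l+1)\,\Upsilon_{l+1}=\frac{\zeta^2h^2(N-K)^2}{(x+N)(x+K)(x+2K-N)}\,\Upsilon_l,\qquad\Upsilon_0=1. \tag{5.11}$$

At $\zeta=-N-2Kl$, all three factors in the denominator are strictly negative at each of the steps leading from $\Upsilon_0$ to $\Upsilon_l$. So $\Upsilon_l$ is finite and nonzero there, and the first expression in (5.10) has a pole. For large $l$ this pole lies in $|\zeta|>R_1$, which is a contradiction.

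A non-circular loop therefore has unbounded amplified frequencies for almost every $\rho$. Together with Sections 3 and 4, this proves the main **theorem**:

*For any closed curve of finite total curvature other than a circle, the pairs $(c,v)$ at which the equilibrium has an exponentially growing mode form an open dense subset of $0<c<v<1$. For almost every ratio $c/v<1$, and for every such ratio if the curve is not infinitely differentiable, the unstable values of $v$ are dense in $(0,1)$. The interior of the set of stable pairs is exactly the region $c>v$, whatever the non-circular shape.*

## 6. Extent of the instability in particular cases

**Loops with kinks.** Suppose that $\mathbf e(0+)\neq\mathbf e(0-)$, and fix any $\rho$. We first show that

$$\mathbf w(0,\lambda)\to\rho\,\mathbf e(0\pm)\qquad\text{as }{\rm Im}\,\lambda\to\pm\infty, \tag{6.1}$$

uniformly in ${\rm Re}\,\lambda$.

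For the upper sign, transport the vector $(\mathbf w,1)$ from $s=\delta$ back to $s=0$, and multiply (4.2) by ${\rm e}^{i\lambda\delta/\rho}$. As ${\rm Im}\,\lambda\to\infty$, the matrix ${\rm e}^{i\lambda\delta(1/\rho-A_0)}$ tends to the spectral projector onto $(\rho\mathbf e_0,1)$, where $\mathbf e_0=\mathbf e(\delta-)$. The component of $(\mathbf w,1)$ along that vector is $(1-\rho\,\mathbf e_0\cdot\mathbf w)/(1-\rho^2)$, whose modulus is at least $1/(1+\rho)$. The error is of the order of the variation of $\mathbf e$ on $(0,\delta)$, which vanishes as $\delta\to0$. The lower sign follows in the same way by transport from $s=-\delta$.

Now suppose that $r(\lambda)\to1$ as $\lambda\to+\infty$. By Montel's theorem and the bounds on strips, $M(\lambda_j+\lambda)$ converges locally uniformly, along some real sequence $\lambda_j\to\infty$, to an entire function $M_\infty(\lambda)$. This limit satisfies (4.4) and has no amplified frequency. The definiteness in (5.1) survives the limit because $S^{-1}$ is bounded on strips.

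The argument following (5.2) then makes $\lim_j\mathbf w(0,\lambda_j+\lambda)$ the same constant in both half planes. This contradicts (6.1).

There is therefore a sequence with $\lambda_{j+1}\ge\lambda_j+1$ and $\inf r(\lambda_j)>1$, along which we may again assume convergence to some $M_\infty$. By Weyl's theorem for sequences with spacing bounded below [15], $\tau\lambda_j$ is uniformly distributed modulo $1$ for almost every $\tau$. Fix such a $\tau>1$.

The spectral radius of $M_\infty(i\eta)$ exceeds $1$ at $\eta=0$ and is bounded for $\eta\geq0$. It therefore equals ${\rm e}^{2\pi\tau\eta}$ at some $\eta>0$. For a suitable real $\theta$ the function

$$\det\big(1-{\rm e}^{2\pi i(\theta+\tau\lambda)}M_\infty(\lambda)\big) \tag{6.2}$$

then vanishes at $\lambda=i\eta$. It tends to $1$ as ${\rm Im}\,\lambda\to\infty$, so it is not identically zero. Along a subsequence with $\tau\lambda_j\to\theta$ modulo $1$ it is the limit of ${\cal D}(\lambda_j+\lambda)$. Hurwitz's theorem gives roots $\lambda_j+i\eta+o(1)$ of (3.3).

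Thus *for every ratio $c/v<1$ and almost every $v$, a loop with a kink has infinitely many unstable modes whose growth rates are bounded away from zero*.

**Corrugated rings.** For a plane loop the component of $\mathbf V$ out of the plane decouples and has real frequencies. Let $\mathbf e'=\kappa\mathbf n$, and write the rest of $\Phi$ as $\mathbf V=(p+\rho q)\mathbf e+z\mathbf n$, $y=\rho p+q$. Then (3.2) reads

$$p'=i\lambda\rho\,p+\frac{\kappa z}{1-\rho^2},\qquad z'=-\kappa(p+\rho q),\qquad q'=\frac{i\lambda}\rho\,q-\frac{\rho\kappa z}{1-\rho^2}. \tag{6.3}$$

Fix any pair $c<v$ and any $\kappa_1$ with $0<\kappa_1<\frac12$, and take

$$\kappa=1+2\kappa_1\cos ms,\qquad m=2,3,\dots \tag{6.4}$$

The curve closes by its $m$-fold symmetry, and it is analytic and convex. Put $\lambda=\rho m+\vartheta$, $p={\rm e}^{i\rho^2ms}\tilde p$ and $q={\rm e}^{ims}\tilde q$.

For bounded $\vartheta$ the resulting coefficients are bounded. Since $0<\rho^2<1$, their oscillating parts have primitives of order $1/m$. Integration by parts and Gronwall's inequality show that the transport matrix converges, locally uniformly in $\vartheta$, to that of

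$$\tilde p'=i\rho\vartheta\tilde p,\qquad z'=-\kappa_1\rho\,\tilde q,\qquad \tilde q'=\frac{i\vartheta}\rho\tilde q-\frac{\kappa_1\rho}{1-\rho^2}\,z. \tag{6.5}$$

By Dirichlet's approximation theorem we can let $m\to\infty$ with $\tau\rho m\to0$ modulo $1$. Passing to a subsequence, we may also assume that ${\rm e}^{2\pi i\rho^2m}$ converges. The in-plane factor of ${\cal D}$ then has a limit, which tends to $1$ as ${\rm Im}\,\vartheta\to\infty$. This limit vanishes whenever $(z,\tilde q)\propto{\rm e}^{-i\tau\vartheta s}$ solves (6.5), that is, when

$$\tau\Big(\tau+\frac1\rho\Big)\vartheta^2=-\frac{\kappa_1^2\rho^2}{1-\rho^2}. \tag{6.6}$$

By Hurwitz's theorem, all sufficiently late loops in this sequence have an unstable mode, with

$${\rm Im}\,\omega\to\kappa_1\sqrt{\frac{(v-c)^3}{2c\,(1+v^2)(1-cv)}}. \tag{6.7}$$

The mechanism is the string analogue of the decay of an Alfvén wave into a sound wave and a reversed Alfvén wave [16].

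Since $\kappa_1$ is arbitrarily small, *at every pair $c<v$ there are unstable analytic convex loops whose curvature is uniformly as close as desired to that of the circle. In particular, a given intrinsic state of the string is stable in all its equilibrium shapes if and only if $c\ge v$.*

**Smooth nearly circular loops.** Finally we show that the conclusion for kinks does not extend to all loops. Fix $\rho$ and a bounded interval $I$ of $\tau$ on which the circle is stable.

For $\beta>4$ one such interval is $1<\tau\le\beta/4$. Indeed, for $n\ge2$ and $\lambda=(n-k)/\tau$, the left side of (3.4) has the signs $+,-,+,-$ at $k=n,\ \frac12(n+1),\ 1,\ -1$, so its three roots are real. The modes $n=0,1$ are always stable [2].

Consider closed plane loops with $\kappa\to1$ in the $C^2$ norm. Write (6.3) as $\psi'=(i\lambda D+\kappa B)\psi$, where $D={\rm diag}(\rho,0,1/\rho)$ and $B$ is real with zero diagonal. Define off-diagonal matrices $\Gamma_1,\Gamma_2$ and a diagonal matrix $E$ by

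$$i[\Gamma_1,D]=\kappa B,\qquad i[\Gamma_2,D]+iE=\kappa B\Gamma_1-\Gamma_1'. \tag{6.8}$$

Then $\Gamma_1$ is imaginary and $E$ is real. The periodic substitution $\psi=(1+\Gamma_1/\lambda+\Gamma_2/\lambda^2)\hat\psi$ gives, uniformly for these loops,

$$\hat\psi'=\big(i\lambda D+iE/\lambda+O(|\lambda|^{-2})\big)\hat\psi. \tag{6.9}$$

An unstable mode has $0<{\rm Im}\,\lambda<\eta_1$. It also has $Q=0$, because $Q$ is conserved. The form $Q$ is diagonal in $(p,z,q)$ and negative only in $q$. For large $|\lambda|$, both $\hat\psi_3(0)$ and at least one other component $\hat\psi_j(0)$ must therefore be comparable with $|\hat\psi(0)|$. Periodicity then requires

$$(\tau+D_i)\lambda+\langle E_i\rangle/\lambda\in\mathbb Z+O(|\lambda|^{-2})\qquad\text{for } i=j \text{ and } i=3. \tag{6.10}$$

The difference of these two conditions does not contain $\tau$. It places $\lambda$ within $O(m^{-2})$ of one of the real numbers

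$$\lambda_{jm}=\frac m{D_3-D_j}-\frac{\langle E_3-E_j\rangle}m,\qquad m\in\mathbb Z\setminus\{0\} .$$

Either condition then confines $\tau\lambda_{jm}$ to within $O(m^{-2})$ of a prescribed value modulo $1$, and hence confines $\tau$ to a subset of $I$ of measure $O(m^{-2})$. Summing over $m$, the values of $\tau\in I$ admitting an unstable mode with $|\lambda|>\Lambda$ have measure $O(1/\Lambda)$.

For $|\lambda|\le\Lambda$ we compare with the circle. Its in-plane determinant is $\prod(1-{\rm e}^{2\pi i(k+\tau\lambda)})$, taken over the three roots $k(\lambda)$ of (3.4). A multiple zero at $\lambda\ne0$ can arise in two ways.

- Two roots may coincide modulo the integers. This happens at only countably many $\lambda$, since $k/\lambda\to0,\rho,1/\rho$ at infinity.
- The value $\tau$ may be a critical value of one of the algebraic functions $(n-k(\lambda))/\lambda$.

Each possibility restricts $\tau$ to a countable set. At $\lambda=0$ the roots are $0,\pm1$, and the zero is exactly triple for all but finitely many $\tau$.

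Every plane loop has at least a triple zero at the origin, since $M(0)=1$. By (4.4) its zeros are symmetric about the real axis, so a simple real zero remains real under a small perturbation. For all but countably many $\tau\in I$, Rouché's theorem thus excludes unstable modes with $|\lambda|\le\Lambda$ once $\kappa$ is close enough to $1$.

Applying dominated convergence and then letting $\Lambda\to\infty$, we find that *the measure of the unstable part of $I$ tends to zero as $\kappa\to1$ in $C^2$*. By integration over $\rho$, the same holds for the unstable area within any bounded region of the $(\rho,\tau)$ plane where the circle is stable. The open dense set of the main theorem therefore need not have full measure.

These results concern linear perturbations of an infinitely thin string. For a smooth loop the main theorem gives no lower bound on growth rates, and some of the unstable wavelengths may be shorter than the thickness of a real vortex. It therefore does not conflict with the long lived perturbed vortons seen in field theory [7]. It is also a statement about the $(c,v)$ plane, in which a particular equation of state traces only a curve, whereas the result for corrugated rings applies at every supersonic point of every such curve. Whether the nonlinear development of the instability destroys a loop or merely makes it rounder is not decided here.
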